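\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Mo}{\mathring{M}}
\newcommand{\Do}{\mathring{\Delta}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}

\title{Toric generalized Kähler structures via shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of L.~Boulanger's extension of the Abreu--Guillemin theory to generalized Kähler structures of symplectic type. A matrix-valued function on the moment polytope defines a nilpotent endomorphism of the complexified tangent bundle, and hence a shear of that bundle. Every invariant tamed almost complex structure is obtained by shearing one fixed Lagrangian distribution, and this yields the description by a convex function $\tau$ and an antisymmetric matrix $C$. The shear attached to $C$ is globally defined and preserves taming, which settles compactification for all $C$. The same endomorphisms give the action of invariant hamiltonians, so that the moment map is a trace. Finally, a matrix identity behind T-duality gives the Riemannian expression of the generalized scalar curvature in every dimension.
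\end{abstract}

\section{Introduction}

The subject of this paper is the theory of toric generalized Kähler structures due to L.~Boulanger \cite{boulanger}. Our aim is to prove its main result, the extension of Guillemin's potential and of Abreu's formula (Theorems \ref{ThmMoment} and \ref{ThmPotential} below), by a simpler method. Three pieces of background are needed for the statements.

(1) By work of A.~Fujiki \cite{fujiki} and S.~K.~Donaldson \cite{donaldson1}, the Hermitian scalar curvature is the moment map for the action of $\Ham(M,\omega)$ on the compatible almost complex structures of a compact symplectic $2m$-manifold $(M,\omega)$. We write $v_\omega=\omega^m/m!$.

(2) Suppose from now on that $(M,\omega,\T)$ is toric, with moment map $\mu:M\to\Delta\subset\mathfrak t^*$. Any basis of $\mathfrak t$ gives momenta $\mu^j$ and vector fields $X_j$; the latter span a distribution $\mathcal K$ on $\Mo=\mu^{-1}(\Do)$. V.~Guillemin \cite{guillemin1} showed that a toric Kähler metric has the form $\sum S_{jk}\,d\mu^jd\mu^k+\sum S^{jk}\,dt^jdt^k$ on $\Mo$, with $S=\Hess(\tau)$. M.~Abreu \cite{abreu} found that the scalar curvature of such a metric is
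\begin{equation}\label{Abreu}
-\sum_{j,k}S^{jk}_{\ \ ,jk}.
\end{equation}
Here upper indices denote the inverse matrix and commas denote derivatives in the momenta. Donaldson \cite{donaldson2} recovered \eqref{Abreu} from (1).

(3) A generalized almost Kähler structure of symplectic type amounts to an $\omega$-tamed almost complex structure $J$, or again to a complex endomorphism $K$ with $K^2=-\Id$ (cf.\ Section \ref{SecGK}). Let $GAK^\T_\omega(M)$ be the space of the $\T$-invariant ones and $GK^\T_\omega(M)$ the subset of the integrable ones. Boulanger's class $DGK^\T_\omega(M)\subset GK^\T_\omega(M)$ is defined by the condition $J^{*_\omega}\mathcal K=J\mathcal K$, where $J^{*_\omega}$ is the symplectic adjoint. The same notation is used over $\Mo$. We put\footnote{This is the sign of $Q$ used in \cite[Section 4]{boulanger}, which agrees with \eqref{Abreu}. The opposite sign is printed in the introduction of that paper.}
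$$
Q_{jk}=\omega(KX_j,X_k),\qquad u_{GK}=\sum_{j,k}(\mathrm{Re}\,Q_{jk})_{,jk}.
$$

\begin{thm}[cf.\ Section \ref{SecMoment}]\label{ThmMoment}
The group $\Ham^\T(M,\omega)$ of hamiltonian diffeomorphisms commuting with $\T$ acts on $GAK^\T_\omega(M)$ with equivariant moment map
\begin{equation}\label{nu}
\nu^f(K)=-\int_M\sum_{j,k}f_{,jk}Q_{jk}\,v_\omega,\qquad f\in C^\infty(M)^\T .
\end{equation}
If $f$ is supported in $\Mo$, then $\nu^f(K)=-\int_Mf\,u_{GK}\,v_\omega$.
\end{thm}

\begin{thm}[cf.\ Section \ref{SecPotential}]\label{ThmPotential}
For every $J\in DGK^\T_\omega(\Mo)$ there are momentum-angle coordinates $(\mu^j,t^j)$ in which
\begin{equation}\label{antidiag}
J=\sum_{j,k}\Psi_{jk}\frac{\partial}{\partial t^j}\otimes d\mu^k-\sum_{j,k}\Psi^{jk}\frac{\partial}{\partial\mu^j}\otimes dt^k,\qquad \Psi=S+C,
\end{equation}
where $S=\Hess(\tau)$ is positive definite, $\tau\in C^\infty(\Do)$, and $C$ is a constant real antisymmetric matrix. Conversely, in any momentum-angle coordinates, every such pair $(\tau,C)$ defines an element $J_{\tau,C}$ of $DGK^\T_\omega(\Mo)$. For this element $\mathrm{Re}\,Q=-S^{-1}$, so that $u_{GK}$ is given by \eqref{Abreu}.
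\end{thm}

We also prove strong forms of the other two results announced in the abstract of \cite{boulanger}. Let $g$ and $-b$ be the symmetric and antisymmetric parts of $\omega(\cdot,J\cdot)$, let $s_g$ be the scalar curvature of $g$, and let $\Delta_g=\delta d$.

\begin{thm}[cf.\ Section \ref{SecCompact}]\label{ThmCompact}
For any $C$, the structure $J_{\tau,C}$ extends to an element of $DGK^\T_\omega(M)$ if and only if $J_{\tau,0}$ extends to a toric Kähler structure on $(M,\omega)$.
\end{thm}

\begin{thm}[cf.\ Section \ref{SecRiem}]\label{ThmRiem}
For $J\in DGK^\T_\omega(M)$ and $\phi=\log(v_g/v_\omega)$,
\begin{equation}\label{Riem}
u_{GK}=s_g-\tfrac12|db|^2-2\Delta_g\phi-|d\phi|^2 .
\end{equation}
\end{thm}

Our contribution lies in the proofs. Theorem \ref{ThmMoment}, for $f$ supported in $\Mo$, and Theorem \ref{ThmPotential} are Theorems 3, 4 and 8 of \cite{boulanger}. R.~Goto \cite{goto} constructed the moment map without toric symmetry, and Y.~Wang \cite{wang3} identified the two resulting curvatures. Wang \cite{wang1,wang2} also described all of $GK^\T_\omega(M)$ by adding a second antisymmetric matrix; see \cite{ASU1,ASU2} for a unified account. Theorem \ref{ThmCompact} is in \cite{boulanger} for $m=2$ and, in one direction, for small $C$. The general case is due to Wang \cite{wang1}. Theorem \ref{ThmRiem} is in \cite{boulanger} for $m=2$. Apostolov, Streets and Ustinovskiy \cite{ASU2} proved \eqref{Riem} for all generalized Kähler structures of symplectic type.

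The proofs in \cite{boulanger,wang1,wang2} first build holomorphic coordinates and then compare them with $\omega$. We fix symplectic coordinates and regard $T^{1,0}_J$ as a graph, that is, as the image of a fixed distribution under a shear. Taming, the symplectic adjoint and compactification then all come from one bilinear identity (Lemma \ref{LemShear}). For Theorem \ref{ThmPotential} this replaces Propositions 2--4 of \cite{boulanger}. For Theorem \ref{ThmCompact} it removes all analysis of inverse matrices at $\partial\Delta$. In Theorem \ref{ThmMoment} we keep the trace computation of \cite{boulanger}, which goes back to \cite{donaldson2}. Written as a global commutator, it needs no coordinates, block matrices or Jacobians, and it applies to every invariant $f$. For Theorem \ref{ThmRiem} we only show that the right hand side does not depend on $C$. This uses neither the Chern--Ricci form, as in \cite{boulanger}, nor the nondegenerate approximation of \cite{ASU2}.

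Some of the ideas are borrowed. The graph description is the classical tube domain model of $U(m,m)/U(m)\times U(m)$, whose real analogue, the Siegel upper half space, is used in \cite{donaldson2}. The index symmetry in Step 2 of Section \ref{SecPotential} is that of \cite{boulanger}. The computation in Section \ref{SecRiem} is an instance of the T-duality invariance of the string effective action, found by Buscher \cite{buscher} and put in matrix form by Maharana and Schwarz \cite{MS}.

\section{Tamed structures and positive subbundles}\label{SecGK}

This section fixes the setting and restates taming as a condition on subbundles of $T^{\mathbb C}M$.

An almost complex structure $J$ is \emph{tamed} if $\omega(Y,JY)>0$ for all $Y\ne0$. Define $I=-J^{*_\omega}$ by $\omega(JY,Z)=-\omega(Y,IZ)$. This is again a tamed almost complex structure. Generalized almost Kähler structures of symplectic type on $(M,\omega)$ correspond bijectively to tamed $J$, and such a structure is integrable exactly when both $J$ and $I$ are \cite{gualtieri,EFG}. We take this as the definition. The Kähler case is $I=J$.

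Extend $\omega$ complex-bilinearly and consider the Hermitian form $h(U)=-i\omega(U,\overline U)$ on $T^{\mathbb C}M$. Call a subbundle \emph{positive} if it has rank $m$ and $h$ is positive definite on it.

\begin{lemma}\label{LemPos}
The map $J\mapsto E_J=T^{1,0}_J$ is a bijection from tamed structures to positive subbundles. Moreover, $E_I$ is the $\omega$-orthogonal of $E_J$.
\end{lemma}

\begin{proof}
We have $h(Y-iJY)=2\omega(Y,JY)$. Since $h(\overline U)=-h(U)$, a positive subbundle is transverse to its conjugate, so it equals $E_J$ for a unique $J$. For $U\in E_J$ and $V\in E_I$, the definition of $I$ reads $i\omega(U,V)=-i\omega(U,V)$.
\end{proof}

The formal symplectic structure is that of \cite{boulanger}, where it is credited to P.~Gauduchon. The endomorphism $J+I$ is invertible, because $\omega(Y,(J+I)Y)=2\omega(Y,JY)$. Set
$$
K=A+iB,\qquad A=-2(J+I)^{-1},\qquad B=-(J-I)(J+I)^{-1}.
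$$
Then $K$ determines $J$. The endomorphisms $J+I$ and $J-I$ anticommute and their squares add up to $-4\,\Id$. The first is $\omega$-skew-adjoint and the second is $\omega$-self-adjoint. Hence $K^2=-\Id$ and $B^{*_\omega}=B$. Tangent vectors $\dot K$ anticommute with $K$, and the symplectic form is
$$
\Omega_K(\dot K_1,\dot K_2)=\frac12\int_M\tr(K\dot K_1\dot K_2)\,v_\omega .
$$
Symplectomorphisms act by $\varphi\cdot K=\varphi_*K\varphi_*^{-1}$. Let $X_f$ be given by $\omega(\cdot,X_f)=df$. An equivariant moment map is a real function $\nu^f(K)$, linear in $f$, with
\begin{equation}\label{defmoment}
d\nu^f_K(\dot K)=-\Omega_K(-\mathcal L_{X_f}K,\dot K),\qquad \nu^{f\circ\varphi^{-1}}(\varphi\cdot K)=\nu^f(K).
\end{equation}

\section{Toric structures}

Section \ref{SecShear} introduces the shears. We use them over $\Mo$ in Section \ref{SecPotential} and over $M$ in Section \ref{SecCompact}.

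\subsection{Delzant theory and shears}\label{SecShear}

We need the following standard facts on compact symplectic toric manifolds \cite{guillemin2,LT}. The fields $X_j=X_{\mu^j}$ satisfy
\begin{equation}\label{basic}
\omega(\cdot,X_j)=d\mu^j,\qquad d\mu^k(X_j)=0 .
\end{equation}
Pull-back by $\mu$ identifies $C^\infty(\Delta)$ with $C^\infty(M)^\T$. The open set $\Mo$ is dense and of full measure. It admits \emph{momentum-angle coordinates}, that is, an equivariant identification $\Mo\cong\Do\times\T$ in which $\omega=\sum d\mu^j\wedge dt^j$ and $X_j=\partial/\partial t^j$. For real $\chi\in C^\infty(\Do)$, the functions $t^j-\chi_{,j}$ are again angle coordinates.

For a smooth complex $m\times m$ matrix-valued function $D$ on $\Do$, define
$$
N_D=\sum_{j,k}D_{jk}\,X_j\otimes d\mu^k,\qquad \sigma_D=\Id-iN_D .
$$
By \eqref{basic}, $N_DN_{D'}=0$, so $\sigma_D\sigma_{D'}=\sigma_{D+D'}$. Thus $\sigma_D$ is an invariant automorphism of $T^{\mathbb C}\Mo$, which we call a \emph{shear}. If $D$ is smooth on $\Delta$, then $N_D$ and $\sigma_D$ are smooth on all of $M$.

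\begin{lemma}\label{LemShear}
Let $U,V$ be complex tangent vectors at a point, and let $a=d\mu(U)$ and $a'=d\mu(V)$, viewed as columns. Then
\begin{align}
\omega(\sigma_DU,\sigma_{D'}V)&=\omega(U,V)+i\,a'^{\,T}(D-D'^{\,T})\,a,\label{shear1}\\
h(\sigma_DU)&=h(U)+\bar a^T(D+\overline D^T)\,a.\label{shear2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{basic}, $\omega(N_DU,V)=-a'^{\,T}Da$ and $\omega(N_DU,N_{D'}V)=0$. This gives \eqref{shear1}. For \eqref{shear2}, take $V=\overline U$ and $D'=-\overline D$.
\end{proof}

\subsection{The potential}\label{SecPotential}

\begin{proof}[Proof of Theorem \ref{ThmPotential}]
\emph{Step 1: graphs.} Fix any momentum-angle coordinates, and let $\mathcal H$ be the complex span of the fields $\partial_k=\partial/\partial\mu^k$. Let $J$ be an invariant tamed structure on $\Mo$. As $h$ vanishes on $\mathcal K\otimes\mathbb C$, the bundle $E_J$ is transverse to $\mathcal K\otimes\mathbb C$ and so is a graph over $\mathcal H$. In other words, $E_J=\sigma_\Psi\mathcal H$ for a unique smooth complex matrix $\Psi$ on $\Do$. It has the frame
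$$
U_k=\partial_k-i\sum_j\Psi_{jk}X_j .
$$
Since $\omega$ vanishes on $\mathcal H$, Lemmas \ref{LemPos} and \ref{LemShear} show that the matrices which occur are exactly those with $\Psi+\overline\Psi^T>0$, and that $I$ has matrix $\Psi^T$. When $\Psi$ is real, $J\partial_k=\sum_j\Psi_{jk}X_j$, so $J$ has the form \eqref{antidiag}.

\emph{Step 2: integrability.} The bracket
$$
[U_k,U_l]=i\sum_j(\Psi_{jk,l}-\Psi_{jl,k})X_j
$$
lies in $E_J$ only if it vanishes. So $J$ is integrable if and only if $\Psi_{jk,l}$ is symmetric in $k,l$, and $I$ is integrable if and only if it is symmetric in $j,l$. Both are therefore integrable if and only if $\Psi_{jk,l}$ is totally symmetric. This means that the antisymmetric part $C$ of $\Psi$ is constant and, by the Poincaré lemma applied twice on $\Do$, that the symmetric part is $\Hess(\tau+i\chi)$ for real functions $\tau,\chi$. Passing to the angles $t^j-\chi_{,j}$ replaces $\partial_k$ by $\partial_k+\sum_j\chi_{,jk}X_j$, and hence $\Psi$ by $\Psi-i\Hess(\chi)$. We may thus assume that
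\begin{equation}\label{complexC}
\Psi=\Hess(\tau)+C,\qquad C\text{ constant, complex and antisymmetric.}
\end{equation}

\emph{Step 3: the condition $I\mathcal K=J\mathcal K$.} Since $\mathrm{Im}\,U_k\in\mathcal K$, the distribution $J\mathcal K$ is spanned by the $m$ fields $\mathrm{Re}\,U_k=\partial_k+\sum_j(\mathrm{Im}\,C_{jk})X_j$. For $I\mathcal K$ we replace $C$ by $-C$. The two distributions agree if and only if $C$ is real, and in that case taming reads $\Hess(\tau)>0$. All these steps are equivalences, so the converse is proved too.

Finally, $(J+I)\partial_k=2\sum_jS_{jk}X_j$. Hence $AX_j=-\sum_kS^{jk}\partial_k$ and $\mathrm{Re}\,Q_{jk}=\omega(AX_j,X_k)=-S^{jk}$.
\end{proof}

For later use, note that \eqref{antidiag} gives
\begin{equation}\label{beta}
\omega(\cdot,J\cdot)=\sum_{j,k}\Psi_{jk}\,d\mu^j\otimes d\mu^k+\sum_{j,k}\Psi^{jk}\,dt^j\otimes dt^k .
\end{equation}

\subsection{Extension over the boundary}\label{SecCompact}

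\begin{proof}[Proof of Theorem \ref{ThmCompact}]
As $C$ is constant, $\sigma_C$ is an invariant automorphism of $T^{\mathbb C}M$ over all of $M$. As $C$ is real and antisymmetric, it preserves $h$ by \eqref{shear2}. Over $\Mo$ it maps $\sigma_S\mathcal H$ to $\sigma_{S+C}\mathcal H$. So one of these bundles extends to a positive subbundle over $M$ if and only if the other does. Apply Lemma \ref{LemPos}. Invariance, integrability and, for $C=0$, the equality $I=J$ pass from $\Mo$ to $M$ by continuity.
\end{proof}

In particular, a toric Kähler structure $J_{\tau,0}$ deforms to $J_{\tau,sC}\in DGK^\T_\omega(M)$ for all real $s$. This contains \cite[Corollary 1]{boulanger}.

\begin{rem}
Let $J\in GK^\T_\omega(M)$ be arbitrary, so that $C$ in \eqref{complexC} may be complex. The bundle $E=\sigma_{-C}E_J$ is smooth on $M$, and the bundles $\sigma_CE=E_J$ and $\sigma_{-C}E=E_I$ are positive. By \eqref{shear2},
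$$
2h(U)=h(\sigma_CU)+h(\sigma_{-C}U),
$$
so $E$ is positive. Hence $\tau$ is the potential of a toric Kähler structure on $M$, which is one of the main results of \cite{wang2}.
\end{rem}

\begin{rem}
We have not needed the criterion of \cite[Theorem 5]{boulanger}. For completeness we recall it with its proof from there. Let $J\in DGK^\T_\omega(M)$ and $J'\in DGK^\T_\omega(\Mo)$ have real matrices $\Psi$ and $\Psi'$ in the same coordinates. Substituting $dt^j=-\sum_k\Psi_{jk}\,d\mu^k\circ J$ in \eqref{beta} gives
\begin{multline*}
\omega(\cdot,J'\cdot)=\omega(\cdot,J\cdot)+\sum(\Psi'-\Psi)_{jk}\,d\mu^j\otimes d\mu^k\\
+\sum(\Psi^T\Psi'^{-1}\Psi-\Psi^T)_{jk}\,(d\mu^j\circ J)\otimes(d\mu^k\circ J).
\end{multline*}
So $J'$ extends to an element of $DGK^\T_\omega(M)$ if both coefficient matrices are smooth on $\Delta$ and the right hand side is positive definite on $M\setminus\Mo$.
\end{rem}

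\section{The moment map}\label{SecMoment}

We now show that an invariant hamiltonian acts on $K$ by a commutator. This makes the moment map linear in $K$.

\begin{proof}[Proof of Theorem \ref{ThmMoment}]
Let $f\in C^\infty(\Delta)$ and $N=N_{\Hess(f)}=\sum_jX_j\otimes df_{,j}$. Since $X_f=\sum_jf_{,j}X_j$ and $\mathcal L_{X_j}K=0$, the Leibniz rule gives $-\mathcal L_{X_f}K=NK-KN$ on $M$. Using $K^2=-\Id$ and $K\dot KK=\dot K$, we get
$$
\Omega_K(-\mathcal L_{X_f}K,\dot K)=\frac12\int_M\tr(KNK\dot K+N\dot K)\,v_\omega=\int_M\tr(N\dot K)\,v_\omega .
$$
So the linear function
$$
\nu^f(K)=-\int_M\tr(NK)\,v_\omega
$$
satisfies the first condition in \eqref{defmoment}. An element of $\Ham^\T(M,\omega)$ preserves $\omega$ and the $X_j$. It therefore preserves $d\mu$, and also $\mu$ because it fixes the mean of $\mu$. Thus it preserves $f$, $N$ and $v_\omega$, and the second condition follows.

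By \eqref{basic}, $\tr(NK)=\sum f_{,jk}Q_{jk}$, which is \eqref{nu}. This function is real, because $\mathrm{Im}\,Q_{jk}=\omega(BX_j,X_k)$ is antisymmetric. Finally, $\mu$ pushes $v_\omega$ forward to a constant multiple of Lebesgue measure on $\Delta$. For $f$ supported in $\Do$, two integrations by parts give the last assertion.
\end{proof}

\section{A Riemannian expression for $u_{GK}$}\label{SecRiem}

We first prove Theorem \ref{ThmRiem} and then specialize it to dimension 4.

\subsection{Independence of the matrix $C$}

Let $g_0$ be a metric on $\Do$, with scalar curvature $s_0$, Laplacian $\Delta_0$ and local orthonormal frame $(e_\alpha)$. For matrix-valued functions $G$ and $Y$ on $\Do$, with $G$ symmetric and positive definite, put
$$
\|dY\|_G^2=\sum_\alpha\tr\big(G^{-1}(e_\alpha Y)\,G^{-1}(e_\alpha Y)^T\big),\qquad w=\tfrac12\log\det G .
$$
The metric $g=g_0+\sum G_{jk}\,dt^jdt^k$ makes $\mu$ a Riemannian submersion with integrable horizontal distribution. Its fibres are flat, with second fundamental form $-\frac12dG$ and mean curvature vector $-\mathrm{grad}\,w$. O'Neill's formula for the scalar curvature \cite[Corollary 9.37]{besse} therefore reads
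\begin{equation}\label{ONeill}
s_g=s_0+2\Delta_0w-|dw|^2-\tfrac14\|dG\|_G^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmRiem}]
By continuity it suffices to work on $\Mo$. Let $G$ and $\Gamma$ be the symmetric and antisymmetric parts of $\Psi^{-1}$. By \eqref{beta}, $g$ has the above form with $g_0=\sum S_{jk}\,d\mu^jd\mu^k$, and $db=-\frac12\sum d\Gamma_{jk}\wedge dt^j\wedge dt^k$. Since $v_g=\sqrt{\det S}\,e^w\,v_\omega$, we have
\begin{gather*}
\phi=w+\psi\quad\text{with}\quad\psi=\tfrac12\log\det S,\\
\Delta_g\phi=\Delta_0\phi-\langle dw,d\phi\rangle,\qquad |db|^2=\tfrac12\|d\Gamma\|_G^2 .
\end{gather*}
Symmetric and antisymmetric matrices are orthogonal for $\|\cdot\|_G$. By \eqref{ONeill}, the right hand side of \eqref{Riem} is thus
\begin{equation}\label{reduced}
s_0-2\Delta_0\psi-|d\psi|^2-\tfrac14\|d(\Psi^{-1})\|_G^2 .
\end{equation}
From $2G=\Psi^{-1}+\Psi^{-T}$ we get $G^{-1}=\Psi^TS^{-1}\Psi=\Psi S^{-1}\Psi^T$. Write $\dot S=e_\alpha S$ and $Y=e_\alpha(\Psi^{-1})=-\Psi^{-1}\dot S\Psi^{-1}$. Then
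$$
(G^{-1}Y)(G^{-1}Y^T)=(\Psi^TS^{-1}\dot S\Psi^{-1})(\Psi S^{-1}\dot S\Psi^{-T})=\Psi^T(S^{-1}\dot S)^2\Psi^{-T}.
$$
Taking traces gives $\|d(\Psi^{-1})\|_G^2=\|dS\|_S^2$. Hence \eqref{reduced} does not depend on $C$, and we may evaluate it at $C=0$. There $b=0$, $\phi=0$ and $g$ is the Kähler metric with potential $\tau$. So the value is Abreu's expression \eqref{Abreu}, which equals $u_{GK}$ by Theorem \ref{ThmPotential}.
\end{proof}

\subsection{Dimension 4}

\begin{cor}[{\cite[Corollary 6]{boulanger}}]\label{Cor4}
Let $m=2$, let $J\in DGK^\T_\omega(M)$ be non-Kähler, and let $p=-\frac14\tr(JJ^{*_\omega})$. Then, on $\Mo$,
$$
u_{GK}=s_g+\frac{2\Delta_gp}{1-p}-\frac1{1-p^2}\left(\frac{4+2p}{1-p}-\frac12\right)|dp|^2 .
$$
\end{cor}

\begin{proof}
Put $c=C_{12}\neq0$. Then $\det\Psi=\det S+c^2$ and
$$
p=-\tfrac12\tr(\Psi^{-1}\Psi^T)=\frac{c^2-\det S}{\det\Psi},\qquad \det G=\frac{\det S}{(\det\Psi)^2},\qquad \Gamma_{12}=-\frac{1+p}{2c}.
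$$
It follows that $e^\phi=(1-p)/2$ and $|db|^2=|d\Gamma_{12}|^2/\det G=|dp|^2/(1-p^2)$. Substitute these in \eqref{Riem}, using
$$
-2\Delta_g\phi-|d\phi|^2=\frac{2\Delta_gp}{1-p}-\frac{3|dp|^2}{(1-p)^2}.\qedhere
$$
\end{proof}

\begin{rem}
Let $\theta$ be the Lee form and $u_J$ the Hermitian scalar curvature of $(g,J)$. In dimension 4 one has $|\theta|=|db|$ and $\delta\theta=0$ \cite{AG}, hence $u_J=s_g+\frac12|\theta|^2$ \cite{gauduchon}. One also has $\Delta_gp=2p|\theta|^2+\langle[J,J^{*_\omega}],d\theta\rangle$ \cite[formula (26)]{AGG}. Substituting these identities, as is done in \cite{boulanger}, turns Corollary \ref{Cor4} into the other formula given there:
$$
u_J=u_{GK}+\frac{4-2p}{1-p}|\theta|^2-\frac{2\langle[J,J^{*_\omega}],d\theta\rangle}{1-p}.
$$
\end{rem}

\end{document}
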